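# A short proof of the existence of Gibbs measures relative to Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz proved that infinite volume Gibbs measures relative to Brownian motion exist when the external potential is Kato-decomposable with a ground state and the pair potential satisfies an integrability condition and a shift condition. We give a shorter proof under the same hypotheses. It needs no stopping times, no Harnack inequality and no estimate of the modulus of continuity. It also gives more: on each bounded time interval, all the finite volume densities are dominated by one explicit integrable function.

## 1. Setting and results

### The reference process

The external potential $V:\mathbb R^d\to\mathbb R$ satisfies:

* **(V1)** $V$ is Kato-decomposable: $V^-$ is in the Kato class and $V^+$ is locally in the Kato class.
* **(V2)** $H=-\frac12\Delta+V$ has $\inf\operatorname{spec}H=0$, and $0$ is a simple eigenvalue with a strictly positive eigenfunction $\psi\in L^1\cap L^2$.

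We normalize $\|\psi\|_2=1$ and put $K_t=e^{-tH}$ and $\alpha=\liminf_{|y|\to\infty}V(y)$, which may be $+\infty$. We use two standard facts about Schrödinger semigroups [5, 12].

* **(F1)** With $B$ a standard Brownian motion,
$$K_t\varphi(y)=\mathbb E\big[e^{-\int_0^tV(y+B_s)ds}\varphi(y+B_t)\big],\qquad \sup_y\mathbb E\big[e^{-2\int_0^1V(y+B_s)ds}\big]<\infty .$$
* **(F2)** For each $t>0$, $K_t$ has a bounded, continuous, symmetric and strictly positive kernel $K_t(y,z)$. The function $\psi$ is continuous, and $K_t\psi=\psi$ pointwise.

Let $\Omega=C(\mathbb R,\mathbb R^d)$, with the topology of locally uniform convergence. Let $\Omega'\supset\Omega$ consist of the paths that are continuous except for a possible jump at $0$, where they are right-continuous. Write $\mathcal F_t=\sigma(x_s:|s|\le t)$. For $t>0$, the map $\theta_t:\Omega'\to\Omega'$ cuts out the time interval $[-t,t)$:
$$(\theta_tx)_s=x_{s+t}\quad(s\ge0),\qquad(\theta_tx)_s=x_{s-t}\quad(s<0).$$
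Note that $\theta_s\theta_t=\theta_{s+t}$.

The ground state process is the continuous Markov process with transition density $K_t(y,y')\psi(y')/\psi(y)$. Let $P_{y,z}$ be the law on $\Omega'$ under which $(x_{-t})_{t>0}$ and $(x_t)_{t\ge0}$ are independent ground state processes started at $y$ and $z$. The reference measure is the stationary $P(\phi)_1$-measure
$$P=\int P_{y,y}\,\psi(y)^2\,dy$$
on $\Omega$. Under $P$, each $x_t$ has density $\psi^2$, and $(x_{-t},x_t)$ has density $\psi(y)K_{2t}(y,z)\psi(z)$. The ordinary Markov property of the two halves reads:

* **(M)** Under $P$ and under every $P_{y,z}$, the conditional law of $\theta_tx$ given $\mathcal F_t$ is $P_{x_{-t},x_t}$.

We write $\nu[F]$ for $\int F\,d\nu$.

### The interaction

Let $W:\mathbb R^d\times\mathbb R^d\times\mathbb R\to\mathbb R$ be Borel measurable. For $\Lambda\subset\mathbb R^2$ put
$$\mathcal H_\Lambda(x)=-\iint_\Lambda W(x_t,x_s,|t-s|)\,ds\,dt,\qquad \mathcal H_T=\mathcal H_{[-T,T]^2}.$$
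We assume:

* **(W1)** There is $C_\infty<\infty$ such that, for all $x\in\Omega$,
$$\int_{\mathbb R}|W(x_0,x_s,|s|)|\,ds\le C_\infty,\qquad\int_{\mathbb R}|W(x_s,x_0,|s|)|\,ds\le C_\infty .$$
* **(W2)** There are $D\ge0$ and $0\le C<\alpha$ such that, for all $T,t>0$ and $x\in\Omega$,
$$\mathcal H_T(x)\le\mathcal H_T(\theta_tx)+Ct+D .$$

Let $\Lambda(S)=([-S,S]\times\mathbb R)\cup(\mathbb R\times[-S,S])$. Then
$$\iint_{\Lambda(S)}|W(x_t,x_s,|t-s|)|\,ds\,dt\le4SC_\infty\qquad(x\in\Omega').\tag{1}$$
For continuous $x$, this follows from (W1) applied to the time translates of $x$. For a path with a jump, interpolate linearly on $[-\varepsilon,\varepsilon]$ and apply Fatou's lemma as $\varepsilon\to0$.

In particular, each $\mathcal H_T$ is bounded. The finite volume Gibbs measures are
$$d\mu_T=Z_T^{-1}e^{\mathcal H_T}\,dP,\qquad Z_T=P[e^{\mathcal H_T}].$$
(The defining display in the arXiv version of [1] has a sign misprint. Its introduction and proofs use the sign above.)

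### Known results

**Theorem A** (Betz [1, Theorem 3.3]). *Assume (V1), (V2), (W1) and (W2). Then $\{\mu_T:T\ge0\}$ is relatively compact for local weak convergence, that is, weak convergence of the restrictions to every $\mathcal F_S$. In particular, it has a cluster point as $T\to\infty$.*

Betz also shows that these cluster points are Gibbs measures. His key estimate is
$$\mu_T(|x_0|>R)\le\text{const}\int_{|y|>R}\psi(y)\,dy.\tag{2}$$

Other existence proofs use correlation inequalities (Osada and Spohn [11]), a cluster expansion (Lőrinczi and Minlos [9]) or integration by parts (Hariya [7]). They require convexity, small coupling or growth of $V$, and do not contain Theorem A. Betz, Schmidt and Sellke [3] prove localization for radial monotone potentials using the Gaussian correlation inequality. For accounts of the subject see [2, 8]. The only earlier proof of Theorem A that I know is Betz's stopping time argument.

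### What is new

We prove the following stronger statement directly.

**Theorem B.** *Assume (V1), (V2), (W1) and (W2). Let $C<a<\alpha$ and $\gamma=C/a\in[0,1)$. For every $S>0$ there is $M_S<\infty$ such that, for all $T\ge0$,*
$$\frac{d\mu_T|_{\mathcal F_S}}{dP|_{\mathcal F_S}}\le M_S\big(\psi(x_{-S})^{-\gamma}+\psi(x_S)^{-\gamma}\big).\tag{3}$$

The right side is $P$-integrable, so Theorem A follows at once. The bound also improves $\psi$ to $\psi^{2-\gamma}$ in (2).

The idea is to write (W2) as a linear inequality for a function of two space variables, and to *integrate that inequality against Lebesgue measure*. This shows that the total mass of the function is controlled by its mass on a fixed compact set. That mass is bounded because $\mu_T$ is a probability measure.

From [1] we keep the idea of viewing $\theta_t$ as the time shift of two independent half-paths. We use no result of [1]. Lemma 1 is a Foster–Lyapunov drift inequality for $1/\psi$, of the kind familiar from Markov chain theory [10].

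## 2. Proof of Theorem B

Fix $a\in(C,\alpha)$ and $S>0$. No constant below depends on $T$.

**Lemma 1.** *The function $\psi$ vanishes at infinity, and there is $b<\infty$ such that*
$$K_n1\le e^{-an}+b\psi\qquad(n=1,2,\dots).$$

*Proof.* By (F1), the random variables $X_y=e^{-\int_0^1V(y+B_s)ds}$ are bounded in $L^2$. By Cauchy–Schwarz,
$$\psi(y)^2=(K_1\psi(y))^2\le\mathbb E[X_y^2]\;\mathbb E[\psi(y+B_1)^2].$$
The last factor is the convolution of $\psi^2\in L^1$ with a Gaussian, so it vanishes at infinity.

Brownian paths are bounded on $[0,1]$, so $\limsup_{|y|\to\infty}X_y\le e^{-\alpha}$ almost surely. By uniform integrability, the bounded function $K_11(y)=\mathbb E[X_y]$ is less than $e^{-a}$ outside some ball. On that ball $\psi$ is bounded away from zero. Hence, for some $b\ge0$,
$$K_11\le e^{-a}+(1-e^{-a})b\psi .$$
Applying $K_n$ gives $K_{n+1}1\le e^{-a}K_n1+(1-e^{-a})b\psi$. The claim follows by induction. ∎

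Put $c=e^{4SC_\infty}$ and $A=c^2e^D$.

**Lemma 2.** *For each $T$ there is an integrable function $f:\mathbb R^d\times\mathbb R^d\to[0,\infty)$ such that*
$$\frac{d\mu_T|_{\mathcal F_S}}{dP|_{\mathcal F_S}}\le c\,\frac{f(x_{-S},x_S)}{\psi(x_{-S})\psi(x_S)},\tag{4}$$
$$\iint f(y,z)K_{2S}(y,z)\,dy\,dz\le c,\tag{5}$$
*and, for all $t>0$ and all $y,z$,*
$$f(y,z)\le Ae^{Ct}\iint K_t(y,y')K_t(z,z')f(y',z')\,dy'dz'.\tag{6}$$

*Proof.* Remove all interactions that involve a time in $[-S,S]$: let $G=\mathcal H_{[-T,T]^2\setminus\Lambda(S)}$. By (1),
$$c^{-1}e^{G}\le e^{\mathcal H_T}\le c\,e^{G}\quad\text{on }\Omega'.\tag{7}$$
Since $G$ depends only on the path outside $[-S,S]$, we have $G=g\circ\theta_S$ for a bounded measurable function $g$ on $\Omega'$. Define
$$u(y,z)=Z_T^{-1}P_{y,z}[e^g],\qquad f(y,z)=\psi(y)\psi(z)u(y,z).$$
The function $f$ is integrable because $u$ is bounded and $\psi\in L^1$.

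By (M), $u(x_{-S},x_S)=Z_T^{-1}P[e^G\mid\mathcal F_S]$. By (7), this is within a factor $c$ of $Z_T^{-1}P[e^{\mathcal H_T}\mid\mathcal F_S]$, which is the density in (4). This proves (4). It also gives $P[u(x_{-S},x_S)]\le c$, which is (5).

By (W2) and (7), every $x\in\Omega$ satisfies $e^{G(x)}\le Ae^{Ct}e^{G(\theta_tx)}$, that is,
$$e^{g(\theta_Sx)}\le Ae^{Ct}e^{g(\theta_t\theta_Sx)}.$$
Every path in $\Omega'$ equals $\theta_Sx$ for some $x\in\Omega$: pull its halves apart and join them by a line segment. So $e^g\le Ae^{Ct}e^{g\circ\theta_t}$ on all of $\Omega'$. Taking $P_{y,z}$-expectations and using (M), we get
$$u(y,z)\le Ae^{Ct}P_{y,z}[u(x_{-t},x_t)].$$
Multiplying by $\psi(y)\psi(z)$ gives (6). ∎

*Proof of Theorem B.* For $n\ge1$ put
$$q_n(y,z)=Ae^{Cn}\big(e^{-an}+b\psi(y)\big)\big(e^{-an}+b\psi(z)\big).$$
We use (6), with $t=n$, in two ways. We integrate it in $(y,z)$, using the symmetry of $K_n$. Alternatively, we bound $f$ on its right side by $\sup f$. By Lemma 1, the results are
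$$\iint f\le\iint f\,q_n\qquad\text{and}\qquad f\le(\sup f)\,q_n .\tag{8}$$

**Step 1: $f$ is bounded uniformly in $T$.** As $|(y,z)|\to\infty$, the smaller of $\psi(y)$ and $\psi(z)$ tends to zero. Therefore
$$\limsup_{|(y,z)|\to\infty}q_n(y,z)\le Ae^{-(a-C)n}\big(1+b\|\psi\|_\infty\big).$$
Since $a>C$, we can fix $m$ so that $q_m\le\frac12$ outside a compact set. On that set $q_m$ is bounded and $K_{2S}$ is bounded away from zero. So $q_m\le\frac12+LK_{2S}$ everywhere, for some constant $L$. By (8) and (5),
$$\iint f\le\tfrac12\iint f+Lc .$$
As $f$ is integrable, $\iint f\le2Lc$. Now (6) with $t=1$ gives
$$\sup f\le N:=2Lc\,Ae^C\sup_{y,z}K_1(y,z)^2 .$$

**Step 2: choice of $n$.** Given $y,z$, put $\delta=\min\{\psi(y),\psi(z)\}/\|\psi\|_\infty\in(0,1]$. Choose $n\ge1$ with
$$e^{-an}<\delta\le e^{-a(n-1)}.$$
Then $e^{Cn}\le e^C\delta^{-\gamma}$. Also $e^{-an}\le\psi(y)/\|\psi\|_\infty$, and likewise for $z$. The second inequality in (8) gives
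$$\frac{f(y,z)}{\psi(y)\psi(z)}\le NAe^C\big(b+\|\psi\|_\infty^{-1}\big)^2\,\delta^{-\gamma}.$$
Together with (4), this proves (3). ∎

## 3. Proof of Theorem A

Let $\nu_S$ be the measure on $\mathcal F_S$ whose $P$-density is the right side of (3). Its total mass is $2M_S\int\psi^{2-\gamma}$. This is finite because $\psi\in L^1\cap L^2$.

A finite measure on the Polish space $C([-S,S],\mathbb R^d)$ is tight. Since $\mu_T|_{\mathcal F_S}\le\nu_S$ for all $T$, these restrictions form a tight family. This holds for every $S$, so $\{\mu_T\}$ is tight on $\Omega$. Prohorov's theorem finishes the proof. ∎

## 4. Complements

The existence theorem is now proved. For completeness we also derive the tail estimate and the Gibbs property from (3).

### The one-point bound

By Jensen's inequality,
$$P_{y,y}\big[\psi(x_{\pm1})^{-\gamma}\big]\le P_{y,y}\big[\psi(x_{\pm1})^{-1}\big]^\gamma=\big(K_11(y)/\psi(y)\big)^\gamma .$$
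Since $K_11$ is bounded, (3) with $S=1$ gives, uniformly in $T$,
$$\mu_T(x_0\in dy)\le\text{const}\cdot\psi(y)^{2-\gamma}\,dy .$$
This implies (2), because $\psi$ is bounded and $\gamma<1$. If $V\to\infty$ at infinity, the exponent can be taken arbitrarily close to $2$, its exact value when $W=0$.

### Convergence on measurable functions

Call a function *local* if it is $\mathcal F_S$-measurable for some $S$. Suppose $\mu_{T_k}\to\mu$ locally weakly. Testing with nonnegative bounded continuous functions shows that $\mu|_{\mathcal F_S}\le\nu_S$, so $\mu$ also satisfies (3). Bounded continuous functions are dense in $L^1(\nu_S)$, and $\nu_S$ dominates all the measures involved. Hence
$$\mu_{T_k}[F]\to\mu[F]\quad\text{for every bounded local measurable }F.\tag{9}$$
This is the usual notion of local convergence for Gibbs measures [6, Chapter 4]. It lets us pass to the limit without any continuity of $W$.

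### The Gibbs property

Let $\mathcal T_S=\sigma(x_s:|s|>S)$. Let $\pi_S$ be the probability kernel that keeps the path outside $(-S,S)$ and resamples it inside. The resampling uses the Brownian bridge from $x_{-S}$ to $x_S$, weighted by $e^{-\int_{-S}^SV(x_s)ds}$ and normalized. By the Feynman–Kac formula, $\pi_S$ is a version of $P(\,\cdot\mid\mathcal T_S)$; see [2, Section 2.1] or [4].

**Proposition** (cf. [1, Proposition 3.5]). *Suppose $T_k\to\infty$ and $\mu_{T_k}\to\mu$ locally weakly. Let $S>0$ and $I=\mathcal H_{\Lambda(S)}$. Then, for every bounded measurable $F$,*
$$\mu[F\mid\mathcal T_S]=\frac{\pi_S(Fe^{I})}{\pi_S(e^{I})}\qquad\mu\text{-almost surely.}$$

*Proof.* It suffices to show that the finite measure $e^{-I}\mu$ is invariant under $\pi_S$. Indeed, $\pi_S$ does not change the path outside $(-S,S)$, so invariance makes it the conditional law of that measure given $\mathcal T_S$. Bayes' formula then gives the claim. By a monotone class argument, it is enough to prove
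$$\mu[e^{-I}F']=0,\qquad F'=F-\pi_SF,\tag{10}$$
for bounded local $F$. Note that $F'$ is then bounded and local too.

Put $I_T=\mathcal H_{\Lambda(S)\cap[-T,T]^2}$. Since $\mathcal H_T-I_T$ is $\mathcal T_S$-measurable,
$$\mu_T[e^{-I_T}F']=Z_T^{-1}P[e^{\mathcal H_T-I_T}F']=0 .$$
By (1), $|I_R|\le4SC_\infty$ and $I_R\to I$ pointwise as $R\to\infty$. By (9), $\mu_{T_k}[e^{-I_R}F']\to\mu[e^{-I_R}F']$ for each fixed $R$. So (10) follows once we show
$$\lim_{R\to\infty}\ \sup_{T\ge R}\ \mu_T\big[\,|I_T-I_R|\,\big]=0.\tag{11}$$

If the integrals in (W1) converge uniformly in $x$, then (11) is immediate. This is the case for the Nelson potential $W(y,z,t)=-(|y-z|^2+t^2+1)^{-1}$. In general, put
$$w_r(y)=\sup_{x\in\Omega,\ x_0=y}\ \int_{|s|>r}\big(|W(y,x_s,|s|)|+|W(x_s,y,|s|)|\big)\,ds\ \le\ 2C_\infty .$$
The sets $\{w_r>\varepsilon\}$ are continuous images of Borel subsets of $\Omega$, so $w_r$ is universally measurable.

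For each $y$ we have $w_r(y)\downarrow0$ as $r\to\infty$. Otherwise there are $\varepsilon>0$, radii $0<r_1<r_1'<r_2<r_2'<\cdots\to\infty$, and paths $x^j$ for which the above integral over $\{r_j\le|s|\le r_j'\}$ exceeds $\varepsilon$. A continuous path with $x_0=y$ that agrees with $x^j$ on the $j$-th set, for every $j$, would then violate (W1).

For $T\ge R>S$ we have $|I_T-I_R|\le\int_{-S}^Sw_{R-S}(x_t)\,dt$. Hence
$$\mu_T\big[\,|I_T-I_R|\,\big]\le\int w_{R-S}\,d\lambda,\qquad\lambda=\int_{-S}^S\nu_S(x_t\in\cdot\,)\,dt .$$
The measure $\lambda$ is finite and independent of $T$. Dominated convergence gives (11). ∎

## 5. Comparison with the original proof

After splitting the path into two halves, the proof of Theorem A in [1] has three main parts. None of them is needed here.

1. **The hitting time** (Theorem 3.2, Steps 3 and 4). The pair of half-paths is stopped on entering a ball in $\mathbb R^{2d}$, and an exponential moment of this time is estimated. This is delicate: the two halves can take turns being far from the origin, a case that the union bound in Step 4 of the arXiv version does not cover. We use only Lemma 1, which concerns one particle at deterministic times.

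2. **The Harnack inequality** (Theorem 3.2, Step 5). The supremum and infimum of a conditional partition function over the ball are compared, uniformly in $T$. We integrate (6) before using it pointwise. We therefore need only an upper bound on the integral of $f$ over a compact set, and the normalization (5) supplies it.

3. **The modulus of continuity** (Lemmas 2.1 and 3.1). Tightness at one time is upgraded to tightness of paths, using the finite volume Gibbs property and a family of bridges. Here (3) dominates the whole law on $[-S,S]$ by a single finite measure.

## References

[1] V. Betz, Existence of Gibbs measures relative to Brownian motion, *Markov Process. Related Fields* 9 (2003), 85–102. Numbering refers to arXiv:math/0107184.

[2] V. Betz, J. Lőrinczi and H. Spohn, Gibbs measures on Brownian paths: theory and applications, arXiv:math-ph/0404062.

[3] V. Betz, T. Schmidt and M. Sellke, Enhanced binding for a quantum particle coupled to scalar quantized field, arXiv:2410.22569.

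[4] V. Betz and J. Lőrinczi, Uniqueness of Gibbs measures relative to Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003), 877–889.

[5] K. Broderix, D. Hundertmark and H. Leschke, Continuity properties of Schrödinger semigroups with magnetic fields, *Rev. Math. Phys.* 12 (2000), 181–225.

[6] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.

[7] Y. Hariya, Construction of Gibbs measures for 1-dimensional continuum fields, *Probab. Theory Related Fields* 136 (2006), 157–170.

[8] J. Lőrinczi, F. Hiroshima and V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, de Gruyter, 2011.

[9] J. Lőrinczi and R. A. Minlos, Gibbs measures for Brownian paths under the effect of an external and a small pair potential, *J. Stat. Phys.* 105 (2001), 605–647.

[10] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

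[11] H. Osada and H. Spohn, Gibbs measures relative to Brownian motion, *Ann. Probab.* 27 (1999), 1183–1207.

[12] B. Simon, Schrödinger semigroups, *Bull. Amer. Math. Soc. (N.S.)* 7 (1982), 447–526.
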